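# A short proof of the small-time limit theorem for the nested Kingman coalescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert and Schertzer proved that the distribution of species masses in the nested Kingman coalescent converges at small times to a solution of a coagulation-transport equation, for both finite and infinite initial populations. We give a short, self-contained proof under weaker hypotheses. It rests on a one-sided $L^2$ estimate for Laplace transforms that is uniform in the initial state. This estimate gives the convergence, and its deterministic version gives uniqueness for the equation, including the degenerate infinite-population case.

## 1. Statement and background

### The model

Fix $c>0$. A *nested Kingman coalescent* is a Markov chain whose state is a finite nonempty list $(k_1,\dots,k_S)$ of nonnegative integers, the numbers of genes in the $S$ species. It has two kinds of transition:

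- each pair of entries is replaced by its sum at rate $1$;
- each entry $k$ drops to $k-1$ at rate $c\binom k2$.

Write $\rho=\sum_i k_i$. The chain may be indexed by $t\ge0$, with any initial law, or by $t>0$. As in [LS], an *infinite-population* nested coalescent is one indexed by $t>0$, with positive entries, such that $S_t\to\infty$ a.s. as $t\downarrow0$.

For real $n\ge1$ put
$$M^n_t=\frac1n\sum_{i=1}^{S_{t/n}}\boldsymbol\delta_{k_i(t/n)/n},\qquad |M^n_t|=\frac{S_{t/n}}n,\qquad g^n_t=\frac{M^n_t}{|M^n_t|}.$$
Here $\boldsymbol\delta_x$ is a Dirac mass and $|M|$ is the total mass of $M$. The coalescent may depend on $n$.

### The equation

Let $\psi(x)=cx^2/2$. A *test function* is an $f\in C^1[0,\infty)$ with $f$ and $\psi f'$ bounded. A *solution* with parameter $\delta\ge0$ is a family $(\mu_t)$ of probability measures on $[0,\infty)$ such that
$$\langle\mu_t-\mu_s,f\rangle=\int_s^t\Big(-\langle\mu_u,\psi f'\rangle+\frac{\langle\mu_u*\mu_u-\mu_u,f\rangle}{u+\delta}\Big)\,du\tag{1}$$
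for all test functions $f$ and all times $s<t$. Time ranges over $[0,\infty)$ if $\delta>0$ and over $(0,\infty)$ if $\delta=0$. A solution with $\delta=0$ is *proper* if $\mu_t$ does not converge weakly to $\boldsymbol\delta_0$ as $t\downarrow0$. These are the weak solutions of [LS].

**Theorem 1.**

**(a)** *For $\delta>0$ and any probability measure $\nu$ on $[0,\infty)$, there is a unique solution with $\mu_0=\nu$. If $|M^n_0|\to2/\delta$ and $g^n_0\to\nu$ in probability as $n\to\infty$, then*
$$(g^n_t,|M^n_t|)\to\Big(\mu_t,\frac2{t+\delta}\Big)$$
*in probability, uniformly on compact subsets of $[0,\infty)$.*

**(b)** *For $\delta=0$ there is a unique proper solution. It is self-similar: $\mu_t$ is the law of $\Upsilon/t$, where $0<E\Upsilon<\infty$.*

**(c)** *Suppose that, for some deterministic times $t_n\to0$,*
$$\langle M^n_{t_n},1\wedge x\rangle\to\infty\quad\text{in probability.}\tag{H}$$
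*Let $\mu$ be the proper solution. Then $(g^n_t,|M^n_t|)\to(\mu_t,2/t)$ in probability, uniformly on compact subsets of $(0,\infty)$. Moreover, for each $t>0$,*
$$\frac{\rho_{t/n}}{n^2}\to\frac{2E\Upsilon}{t^2}\quad\text{in probability.}$$
*Every infinite-population nested coalescent satisfies* (H).

Probability measures carry any metric for weak convergence. Uniform convergence implies the Skorokhod convergence stated in [LS].

### Previous work

Theorem 1 contains the main theorem of Lambert and Schertzer [LS], namely their Results 1 and 2 (Theorems 5.1, 5.4 and 5.6 of the arXiv version). It also contains the existence and uniqueness statements on which those results depend.

They prove uniqueness by representing solutions through branching systems of continuous-state branching processes, and they construct solutions by marking a Brownian coalescent point process. Their convergence proof uses large deviations for Kingman's coalescent, second-moment bounds on block sizes, tightness of measure-valued processes, and identification of limit points.

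Blancas Benítez, Rogers, Schweinsberg and Siri-Jégousse [BRSS] obtained the asymptotics of $\rho_t$ by a coupling with Yule trees and a recursive distributional equation. Aguilar Anzures, López Ríos and Siri-Jégousse [ALS] recently gave an analytic proof of existence and uniqueness for (1) when $\delta>0$, for locally Lipschitz $\psi$. Their main theorems do not concern $\delta=0$ or the particle system. I know of no proof of the convergence of $g^n$ other than that of [LS].

### What is new

The main contribution is the proof, which occupies Sections 2–4. Its ingredients are an integration by parts, the binomial theorem, Jensen's inequality and the maximal inequality for supermartingales. It needs no auxiliary process or tree, no large deviations and no tightness in path space. It uses no result of the papers above.

The proof also gives somewhat more than was known.

- In (a), [LS] assume i.i.d. initial masses with bounded second moments, and convergence of $|M_0^n|$ in $L^{2+\epsilon}$. Neither is needed, and Proposition 4 gives a rate of convergence.
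- Part (c) allows arbitrary initial states satisfying (H). For $s$ species of $k$ genes each, (H) with $t_n=0$ says that $s/n\to\infty$ and $sk/n^2\to\infty$. This is exactly the regime of [BRSS, Theorem 1].

Section 5 is not needed for Theorem 1. It recovers the two characterizations of $\Upsilon$ given in [LS], and proves their conjecture on proper weak solutions for convex $\psi$. Their separate results on McKean–Vlasov processes and dust solutions are not treated here.

Several ingredients are standard. An equation equivalent to (4) appears in [LS], and the transform used here is the usual one for Smoluchowski's equation [MP]. Testing against a positive part is Stampacchia's truncation method. Comparison with a time shift is a familiar device for parabolic equations with infinite initial data; see for example [AV]. The new point is that this comparison can be made directly with the Markov chain, with an error that does not depend on the initial number of species.

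## 2. The transform

Let $f_\lambda(x)=1-e^{-\lambda x}$ for $0<\lambda<\infty$, and let $f_\infty\equiv1$. These are test functions, and
$$f_\lambda(x+y)-f_\lambda(x)-f_\lambda(y)=-f_\lambda(x)f_\lambda(y).\tag{2}$$
The *transform* of a finite measure $M$ on $[0,\infty)$ is $U(\lambda)=\langle M,f_\lambda\rangle$, for $\lambda\in(0,\infty]$. Thus $0\le U\le U(\infty)=|M|$.

Let $\|\cdot\|$ be the norm of $L^2(\pi)$, where $\pi$ is the probability measure
$$\pi(d\lambda)=\frac12\,\frac{d\lambda}{(1+\lambda)^2}+\frac12\,\boldsymbol\delta_\infty(d\lambda).$$
Then $M_j\to M$ weakly if and only if $\|U_j-U\|\to0$. One direction is dominated convergence. Conversely, if $\|U_j-U\|\to0$, the total masses converge. Also $U_j\to U$ pointwise on $(0,\infty)$, because the $U_j$ are monotone and $U$ is continuous. The continuity theorem for Laplace transforms now applies.

For a solution $\mu$, put $M_t=2\mu_t/(t+\delta)$. Then (1) is equivalent to the integrated form of
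$$\frac d{dt}\langle M_t,f\rangle=-\langle M_t,\psi f'\rangle+\frac12\iint\big(f(x+y)-f(x)-f(y)\big)\,M_t(dx)M_t(dy).\tag{3}$$
We write $w_t$ for the transform of $M_t$, and also call $w$ a solution. By (2),
$$\partial_tw_t=\mathcal Aw_t,\qquad\text{where}\quad \mathcal AU=\frac c2\lambda U''-\frac12U^2.\tag{4}$$
The term with $U''$ is omitted at $\lambda=\infty$. By dominated convergence, $t\mapsto w_t$ is continuous in $L^2(\pi)$.

**Lemma 2.** *If $U$ and $V$ are transforms of finite measures, then*
$$2\int(U-V)_+\,(\mathcal AU-\mathcal AV)\,d\pi\le c\,\|(U-V)_+\|^2.$$

*Proof.* The integral converges absolutely, since $\int_0^\infty\lambda|U''|\,d\lambda\le U(\infty)$, and likewise for $V$. Put $v=U-V$. The quadratic terms contribute $v_+(V^2-U^2)\le0$.

For the remaining term let $p(\lambda)=\lambda/(1+\lambda)^2$, so that $p''\le2/(1+\lambda)^2$. Integrating by parts twice,
$$\int_0^\infty p\,v_+v''\,d\lambda=-\int_{\{v>0\}}p\,(v')^2\,d\lambda+\frac12\int_0^\infty p''v_+^2\,d\lambda\le\int_0^\infty\frac{v_+^2}{(1+\lambda)^2}\,d\lambda .$$
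The boundary term $pv_+v'-\frac12p'v_+^2$ vanishes at both ends, because $v$ and $\lambda v'$ are bounded and $v(0+)=0$. Multiply by $c/2$. ∎

Let $w$ and $\tilde w$ be solutions, possibly with different parameters, defined at times $a$ and $b$ respectively. By (4), Fubini's theorem, Lemma 2 and Gronwall's lemma,
$$\|(w_{a+t}-\tilde w_{b+t})_+\|^2\le e^{ct}\,\|(w_a-\tilde w_b)_+\|^2\qquad(t\ge0).\tag{5}$$

Finally, $f_\lambda\ge(\lambda\wedge1)f_1$, so every transform satisfies $U(\lambda)\ge(\lambda\wedge1)U(1)$. By dominated convergence, for each constant $A$,
$$\|(A-U)_+\|\to0\quad\text{as }U(1)\to\infty.\tag{6}$$

## 3. The same estimate for the coalescent

Let $W^n_t$ be the transform of $M^n_t$. For fixed $n$ and $\lambda$, regard $W=W^n(\lambda)$ as a function of the state. Let $L$ be the generator in rescaled time. Thus $LW$ is the sum over all transitions of the rate times the jump of $W$. Let $\Gamma W$ be the same sum with the jumps squared. All jumps of $W$ have size at most $1/n$.

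**Lemma 3.** *For every state and every $\lambda\in(0,\infty]$,*
$$|LW-\mathcal AW|\le\frac{(1+c)W}{2n},\qquad \Gamma W\le\frac{W^2}{2n}+\frac{cW}{n^2}.$$

*Proof.* Put $q_i=f_\lambda(k_i/n)\in[0,1]$, so that $W=\frac1n\sum q_i$.

Species $i$ and $j$ merge at rate $1/n$, and by (2) this changes $W$ by $-q_iq_j/n$. These transitions contribute
$$-\frac1{n^2}\sum_{i<j}q_iq_j=-\frac{W^2}2+\frac1{2n^2}\sum_iq_i^2$$
to $LW$, and the last term is at most $W/(2n)$. They contribute at most $W^2/(2n)$ to $\Gamma W$.

Gene mergers matter only for $\lambda<\infty$. Put $\theta=\lambda/n$ and $y=e^\theta-1$. A merger inside species $i$ has rate $\frac cn\binom{k_i}2$ and changes $W$ by $-ye^{-\theta k_i}/n$. Since $\lambda W''=-n^{-2}\sum\theta k_i^2e^{-\theta k_i}$, the contribution of these transitions to $LW$ is
$$\frac c2\lambda W''+\frac c{2n^2}\sum_ie^{-\theta k_i}\big[\theta k_i-k_i(k_i-1)(y-\theta)\big].$$
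As $0\le y-\theta\le y^2/2$, the bracket has absolute value at most
$$k_iy+\binom{k_i}2y^2\le(1+y)^{k_i}-1=e^{\theta k_i}q_i .$$
So the error term is at most $cW/(2n)$. By the same inequality, the contribution to $\Gamma W$ is
$$\frac{c}{n^{3}}\sum_i\binom{k_i}2y^2e^{-2\theta k_i}\le \frac{cW}{n^2}.\qquad∎$$

**Proposition 4.** *Suppose that $W^n$ is defined at time $a$ and that a solution $w$ is defined at time $b$. Fix a sign $\sigma=\pm1$, and put*
$$D_t=\big\|\big(\sigma(W^n_{a+t}-w_{b+t})\big)_+\big\|^2,\qquad B=1+w_b(\infty),\qquad K=5c+3.$$
*Then for all $T,\eta>0$,*
$$P\Big(\sup_{0\le t\le T}D_t>\eta^2\Big)\le E\Big[1\wedge\frac{e^{KT}}{\eta^2}\Big(D_0+\frac{B^2}n\Big)\Big].$$

*Proof.* Condition on the state at time $a$. From then on the chain has finitely many states. Fix $\lambda$ and put $v=\sigma(W-w_{b+t})$. For $|h|\le1$,
$$(v+h)_+^2-v_+^2\le2v_+h+h^2\mathbf 1_{\{v>-1\}}.$$
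So the errors in Lemma 3 count only where $v>-1$. There we have $W\le w_{b+t}+|v|\le B+v_+$, however many species are present. Hence
$$\begin{aligned}(\partial_t+L)v_+^2&\le2\sigma v_+(\mathcal AW-\mathcal Aw_{b+t})+\mathbf 1_{\{v>-1\}}\Big(\frac{(1+c)v_+W}n+\frac{W^2}{2n}+\frac{cW}{n^2}\Big)\\&\le2\sigma v_+(\mathcal AW-\mathcal Aw_{b+t})+\frac{4c+3}n\,(B^2+v_+^2).\end{aligned}$$
Integrating against $\pi$ and using Lemma 2 gives $(\partial_t+L)D\le K(D+B^2/n)$. By Dynkin's formula, $e^{-Kt}(D_t+B^2/n)$ is a nonnegative supermartingale. Apply the maximal inequality, and then average over the state at time $a$. ∎

We also need three moment bounds.

**Lemma 5.** *Let $C_t=(1+4/t)(1+4/(ct))$. For every nested coalescent, all $n\ge1$, $t>0$ and $0<\tau<T$,*
$$E|M^n_t|\le1+\frac2t,\qquad E\langle M^n_t,x\rangle\le C_t,\qquad E\int_\tau^T\langle M^n_u,x^2\rangle\,du\le\Big(\frac2c+T\Big)C_\tau .$$

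*Proof.* If $y$ is nonincreasing and $y'\le-\kappa y(y-1)$, then $y(t)\le1+1/(\kappa t)$. Indeed, $1/(y-1)$ has derivative at least $\kappa$ as long as $y>1$.

Start the unscaled chain from a fixed state. By Jensen's inequality, this observation applies to $y=ES_t$ with $\kappa=1/2$. It also applies to $y=E\rho_t/S_0$ with $\kappa=c/2$, since $\sum k_i(k_i-1)\ge\rho^2/S_0-\rho$. Thus
$$ES_t\le1+\frac2t,\qquad E\rho_t\le S_0\Big(1+\frac2{ct}\Big).$$
The first bound does not depend on the initial state. It therefore holds for every nested coalescent: condition at time $s$ and let $s\downarrow0$. Conditioning at time $t/2$ now gives $E\rho_t\le C_t$. Rescaling gives the first two claims.

For the third, the nonincreasing process $\langle M^n_t,x\rangle$ has drift $-\frac c2\big(\langle M^n_t,x^2\rangle-\frac1n\langle M^n_t,x\rangle\big)$. Integrate over $[\tau,T]$ and take expectations. ∎

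## 4. Proof of Theorem 1

To prove the convergence of $(g^n_t,|M^n_t|)$ uniformly on a compact interval $I$, it suffices to show that $\sup_{t\in I}\|W^n_t-w_t\|\to0$ in probability. This is because the map $M\mapsto(M/|M|,|M|)$ is continuous at each point of the compact set $\{M_t:t\in I\}$.

### Part (a)

Uniqueness follows from (5). For existence we use the usual mild formulation, as in [ALS]. Let $\varphi_t(x)=x/(1+ctx/2)$ be the flow of $\dot x=-\psi(x)$, let $\#$ denote push-forward, and consider
$$(t+\delta)\mu_t=\delta\,(\varphi_t)_\#\nu+\int_0^t(\varphi_{t-s})_\#(\mu_s*\mu_s)\,ds.\tag{7}$$
Start the Picard iteration at $(\varphi_t)_\#\nu$. All iterates are probability measures. The map $\mu\mapsto\mu*\mu$ is $2$-Lipschitz in total variation, so the $j$th and $(j+1)$st iterates differ by at most $2(2t/\delta)^j/j!$. Hence they converge to a solution of (7).

For a test function $f$, the derivative $\partial_tf(\varphi_t(x))=-(\psi f')(\varphi_t(x))$ is bounded. So (7) gives, in integrated form,
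$$\frac d{dt}\big[(t+\delta)\langle\mu_t,f\rangle\big]=-(t+\delta)\langle\mu_t,\psi f'\rangle+\langle\mu_t*\mu_t,f\rangle,$$
which is (1).

The hypothesis of (a) says that $\|W^n_0-w_0\|\to0$ in probability. Proposition 4, with $a=b=0$ and both signs, gives the convergence. ∎

### Part (b)

*Uniqueness.* Let $\tilde\mu$ be proper. Then $\langle\tilde\mu_s,f_1\rangle$ does not tend to $0$ as $s\downarrow0$. Hence $\tilde w_s(1)=\frac2s\langle\tilde\mu_s,f_1\rangle\to\infty$ along some sequence $s\downarrow0$.

Let $w$ be any solution defined at time $a$. Since $w_a$ is bounded, (6) gives $\|(w_a-\tilde w_s)_+\|\to0$ along this sequence. By (5) and continuity,
$$w_{a+t}\le\tilde w_t\qquad(t>0).\tag{8}$$
If $w$ is also proper, let $a\downarrow0$ and then exchange the roles of $w$ and $\tilde w$. This gives $w=\tilde w$.

*Existence.* For $0<\delta\le1$ let $\mu^\delta$ be the solution with $\nu=\boldsymbol\delta_1$. As $\delta$ decreases, $w^\delta_0$ increases. By (5), so does $w^\delta_t$.

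Apply (a) to $\lceil2n/\delta\rceil$ species with $\lceil n\rceil$ genes each. Lemma 5 and Fatou's lemma give $\langle M^\delta_t,x\rangle\le C_t$. So for fixed $t>0$, the measures $\mu^\delta_t$ have bounded means, and their Laplace transforms converge as $\delta\downarrow0$. They therefore converge weakly to a probability measure $\mu_t$ with finite mean. By dominated convergence, $\mu$ satisfies (1) with $\delta=0$.

By induction, every Picard iterate for $\mu^\delta_t$ is carried by $[\varphi_t(1),\infty)$. Hence so is $\mu_t$. Since $\varphi_t(1)\to1$ as $t\downarrow0$, the solution $\mu$ is proper, and $w_t(1)\to\infty$.

*Self-similarity.* For $r>0$, the images of the measures $\mu_{rt}$ under $x\mapsto rx$ form a proper solution, by substitution in (1). By uniqueness this solution is $\mu$. So $\mu_t$ is the law of $\Upsilon/t$, where $\Upsilon$ has law $\mu_1$. ∎

### Part (c)

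For an infinite-population coalescent, $\langle M^n_t,1\wedge x\rangle\ge S_{t/n}/n^2$. To obtain (H), choose $t_n\le1/n$ so small that $P(S_{t_n/n}<n^3)\le1/n$.

Now assume (H), and let $w$ be the proper solution. Fix $0<\tau<T$, $0<\varepsilon<\tau/2$ and $\eta>0$. We trap $W^n$ between two time shifts of $w$.

*Lower bound.* Apply Proposition 4 with $\sigma=-1$, $a=t_n$ and $b=t_n+\varepsilon$. Then
$$B\le1+2/\varepsilon,\qquad D_0\le\|(2/\varepsilon-W^n_{t_n})_+\|^2.$$
Since $f_1(x)\ge\frac12(1\wedge x)$, hypothesis (H) and (6) show that $D_0\to0$ in probability. Therefore
$$\sup_{\tau\le t\le T}\|(w_{t+\varepsilon}-W^n_t)_+\|\to0\quad\text{in probability.}$$

*Upper bound.* Apply Proposition 4 with $\sigma=1$, $a=\varepsilon$ and $b\in(0,\varepsilon)$. By Lemma 5, $W^n_\varepsilon\le|M^n_\varepsilon|\le A$ outside an event of probability at most $(1+2/\varepsilon)/A$. Hence
$$\limsup_nP\Big(\sup_{\tau\le t\le T}\|(W^n_t-w_{t-\varepsilon+b})_+\|>\eta\Big)\le\frac{1+2/\varepsilon}A+\frac{e^{KT}}{\eta^2}\|(A-w_b)_+\|^2 .$$
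By (6), we can choose $A$ large and then $b$ small so that the right side is at most $\eta$.

Let $\omega$ be the modulus of continuity of $t\mapsto w_t\in L^2(\pi)$ on $[\tau/2,2T]$. The two bounds give
$$\limsup_nP\Big(\sup_{\tau\le t\le T}\|W^n_t-w_t\|>2\eta+2\omega(\varepsilon)\Big)\le\eta .$$
Since $\eta$ and $\varepsilon$ are arbitrarily small, the uniform convergence follows.

*The number of genes.* Put $R^n_t=\langle M^n_t,x\rangle=\rho_{t/n}/n^2$ and $R_t=\langle M_t,x\rangle=2E\Upsilon/t^2$. Since $0\le x-f_\lambda(x)/\lambda\le\lambda x^2/2$,
$$|R^n_t-R_t|\le\frac\lambda2\langle M^n_t,x^2\rangle+\frac{|\langle M^n_t-M_t,f_\lambda\rangle|}\lambda+\Big\langle M_t,\,x-\frac{f_\lambda}\lambda\Big\rangle .$$
Integrate over $[\tau,T]$ and consider the three terms on the right.

- The first has expectation $O(\lambda)$ uniformly in $n$, by Lemma 5.
- For fixed $\lambda$, the second tends to $0$ in probability, by the uniform convergence just proved.
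- The third tends to $0$ as $\lambda\downarrow0$, by dominated convergence.

Hence $\int_\tau^T|R^n_t-R_t|\,dt\to0$ in probability, for all $0<\tau<T$. As $R^n$ is nonincreasing,
$$\frac1h\int_t^{t+h}R^n_u\,du\le R^n_t\le\frac1h\int_{t-h}^tR^n_u\,du\qquad(0<h<t).$$
Let $n\to\infty$ and then $h\downarrow0$. Since $R$ is continuous, $R^n_t\to R_t$ in probability. This completes the proof of Theorem 1. ∎

## 5. Complements

### 5.1 The law of $\Upsilon$

Lambert and Schertzer characterize $h(\lambda)=Ee^{-\lambda\Upsilon}$ in two ways. Both follow from the comparison above.

**A differential equation.** Substituting $w_t(\lambda)=\frac2t(1-h(\lambda/t))$ turns (4) into
$$\frac c2\lambda h''+\lambda h'+h^2-h=0\qquad(\lambda>0).$$
Let $\tilde h:[0,\infty)\to[0,1]$ be any continuous solution with $\tilde h(0)=1$ and $\limsup_{\lambda\to\infty}\tilde h(\lambda)<1$. We claim that $\tilde h=h$.

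Integrating $(e^{2\lambda/c}\tilde h')'=\frac2{c\lambda}e^{2\lambda/c}\,\tilde h(1-\tilde h)$ shows that $\lambda\tilde h'$ is bounded, and hence so is $\lambda\tilde h''$. The proofs of Lemma 2 and (5) therefore apply to $\tilde w_t(\lambda)=\frac2t(1-\tilde h(\lambda/t))$, with $\tilde w_t(\infty)=2/t$. As $t\downarrow0$, we have $\tilde w_t(\lambda)\to\infty$ for every $\lambda$. The argument for (8) then gives $\tilde w=w$.

**An extinction probability.** Start with one particle of mass $\lambda$. Each particle splits into two copies of itself at rate $1$. The masses $Z^i$ evolve independently by $dZ=Z\,ds+\sqrt{cZ}\,d\beta_s$, where $\beta$ is a Brownian motion, and are absorbed at $0$. We claim that $h(\lambda)$ is the probability that all masses are zero at some finite time. This probability is the Laplace transform of the variable called $\Upsilon$ in [LS].

Let $\delta=e^{-\ell}<1$ and $z\ge1$. Let $u(t,\cdot)$ be the Laplace transform of the solution $\mu_t$ with parameter $\delta$ and $\nu=\boldsymbol\delta_z$. By (4), the function $H(s,\lambda)=u(e^{-s}-\delta,e^{-s}\lambda)$ satisfies
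$$\partial_sH+\frac c2\lambda H''+\lambda H'+H^2-H=0,\qquad H(s,0)=1\qquad(0\le s\le\ell).$$
By Itô's formula, $\prod_iH(s,Z^i_s)$ is a bounded martingale. Thus
$$u(1-\delta,\lambda)=E\exp\Big(-z\delta\sum_iZ^i_\ell\Big).$$
By (5) and (8), for every $\delta_0\in[\delta,1]$,
$$w^{\delta_0}_{1-\delta}(\lambda)\le2\big(1-u(1-\delta,\lambda)\big)\le w_{1-\delta}(\lambda).$$
Let $z\to\infty$, then $\delta\downarrow0$, then $\delta_0\downarrow0$. Both bounds tend to $w_1(\lambda)=2(1-h(\lambda))$, which proves the claim.

### 5.2 General convex $\psi$

The time-shift argument also applies to other transport terms. The next statement is proved in [LS] when $\psi$ is the Laplace exponent of a (sub)critical spectrally positive Lévy process, assuming $\int_1^\infty dx/\psi(x)<\infty$ in the case $\delta=0$. The convex case settles the part of their conjecture (2) in Section 1.7 that concerns weak solutions.

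**Proposition 6.** *Let $\psi$ be any convex increasing bijection of $[0,\infty)$. For $\delta>0$, equation (1) has exactly one solution with a given initial law. For $\delta=0$ it has at most one proper solution, and it has one if $\int_1^\infty dx/\psi(x)<\infty$.*

*Proof.* The flow $\varphi_t$ of $\dot x=-\psi(x)$ fixes $0$. It is increasing and concave in $x$, because
$$\varphi_t'(x)=\frac{\psi(\varphi_t(x))}{\psi(x)}=\exp\Big(-\int_0^t\psi'(\varphi_s(x))\,ds\Big)\qquad(x>0).$$
For $\delta>0$, equation (7) produces a solution as before.

Conversely, every solution satisfies (7). To see this, take $f\in C^1_c(0,\infty)$ and put $F_s=f\circ\varphi_{t-s}$. Then $\partial_sF_s=\psi F_s'=(\psi f')\circ\varphi_{t-s}$ is bounded and jointly continuous. Solutions are weakly continuous in time, so (1) gives
$$\frac d{ds}\big[(s+\delta)\langle\mu_s,F_s\rangle\big]=\langle\mu_s*\mu_s,F_s\rangle.$$
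Thus the two sides of (7) agree on $(0,\infty)$. They also have the same total mass.

*Comparison.* Let $\mathcal C$ be the set of continuous concave functions $f:[0,\infty)\to[0,1]$ with $f(0)=0$. It contains $f_\lambda$ for all $\lambda<\infty$. Put
$$\Delta(M,\tilde M)=\sup_{f\in\mathcal C}\langle M-\tilde M,f\rangle.$$
The set $\mathcal C$ is preserved by $f\mapsto f\circ\varphi_t$ and by $f\mapsto f(\cdot+y)-f(y)$. The second property gives $\Delta(\mu*\mu,\tilde\mu*\tilde\mu)\le2\Delta(\mu,\tilde\mu)$ for probability measures.

For two solutions with the same $\delta>0$, put $m_t=(t+\delta)\Delta(\mu_t,\tilde\mu_t)$. By (7), $m_t\le m_0+\int_0^t2m_s/(s+\delta)\,ds$. Gronwall's lemma gives $m_t\le m_0(t+\delta)^2/\delta^2$, that is,
$$\Delta(M_t,\tilde M_t)\le\Delta(M_0,\tilde M_0).\tag{9}$$
This proves uniqueness for $\delta>0$.

Inequality (9) also holds for different parameters $\delta>\tilde\delta>0$. Indeed, adding $\big(\frac2{t+\tilde\delta}-\frac2{t+\delta}\big)\boldsymbol\delta_0$ to $M_t$ changes neither $\Delta$ nor the terms of (3) when $f(0)=0$. It therefore gives a solution with parameter $\tilde\delta$.

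*Uniqueness for $\delta=0$.* Let $\mu$ and $\tilde\mu$ be proper, and let $a>0$. For $f\in\mathcal C$ and $A\ge1$,
$$f(1)(1\wedge x)\le f(x)\le Af(1)+\mathbf 1_{\{x>A\}}.$$
So $\Delta(M_a,\tilde M_s)\le M_a((A,\infty))$ as soon as $\langle\tilde M_s,1\wedge x\rangle\ge A|M_a|$. Since $\tilde\mu$ is proper, $\Delta(M_a,\tilde M_s)\to0$ along some sequence $s\downarrow0$.

Apply (9) to the shifted solutions, whose parameters are $a$ and $s$. This gives $\langle M_{a+t},f\rangle\le\langle\tilde M_t,f\rangle$ for all $f\in\mathcal C$ and $t>0$. Let $a\downarrow0$ and exchange roles.

*Existence for $\delta=0$.* The construction in Section 4 works with (9) in place of (5), once we bound the mean $y_t$ of $\mu^\delta_t$ uniformly in $\delta$.

Use in (1) the subadditive test functions $x\mapsto\int_0^x(1-u/A)_+\,du$, and let $A\to\infty$. Gronwall's lemma first gives $y_t\le(t+\delta)/\delta$. Monotone convergence and Jensen's inequality then show that $y$ is absolutely continuous, with
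$$y_s'=-\langle\mu^\delta_s,\psi\rangle+\frac{y_s}{s+\delta}\le-\psi(y_s)+\frac{y_s}s .$$
Convexity and $\int_1^\infty dx/\psi<\infty$ force $\psi(x)/x\to\infty$. Given $t>0$, choose $x_0>0$ such that $\psi(x)\ge4x/t$ for $x\ge x_0$. On $[t/2,t]$ we have $y'\le-\psi(y)/2$ whenever $y\ge x_0$. Hence either $y_t\le x_0$ or $\int_{y_t}^\infty dx/\psi(x)\ge t/4$. Both alternatives bound $y_t$ independently of $\delta$. ∎
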